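# A short proof that annealed crossings of a random potential take linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosygina and Mountford proved that a random walk in a nonnegative i.i.d. potential on $\mathbb Z^d$, conditioned under the annealed law to reach $y$, does so in expected time $O(|y|)$. In dimension one they also proved that the walk has an asymptotic speed, and identified it. We give short proofs of both theorems. The first follows by cutting the path at its first and last visits to a single box. The second follows from the observation that the expected crossing time is superadditive.

## 1. Results and background

Let $V(x)$, $x\in\mathbb Z^d$, be i.i.d. random variables with values in $[0,\infty]$, with law $\mathbb P$ and expectation $\mathbb E$. We assume throughout that

$$
a:=\mathbb E\,e^{-V(0)}\in(0,1),\qquad\text{and, if } d=1,\quad \mathbb P(0<V(0)<\infty)>0. \tag{H}
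$$

The first condition says only that $V(0)$ is neither a.s. zero nor a.s. infinite. The hypotheses of [KM] imply (H).

Write $|y|$ for the $\ell^1$ norm. A nearest-neighbour path $\gamma=(\gamma_0,\dots,\gamma_n)$ has length $|\gamma|=n$, local times $\ell(x)=\#\{i<n:\gamma_i=x\}$, and weight

$$
w(\gamma)=(2d)^{-n}\exp\Big(-\sum_{i<n}V(\gamma_i)\Big).
$$

For $y\ne0$, let $\Gamma_y$ be the set of paths from $0$ to $y$ that visit $y$ only at the end. The annealed path measure on $\Gamma_y$ is

$$
Q_y(\gamma)=\frac{\mathbb E\,w(\gamma)}{Z_y},\qquad Z_y=\sum_{\gamma\in\Gamma_y}\mathbb E\,w(\gamma).
$$

The crossing time is $\tau_y=|\gamma|=\sum_x\ell(x)$.

**Theorem 1.** *There is $C<\infty$, depending only on $d$ and the law of $V(0)$, such that $E_{Q_y}\tau_y\le C|y|$ for all $y\neq0$.*

**Theorem 2.** *Let $d=1$ and $t_n=E_{Q_n}\tau_n$. Then $t_{n+n'}\ge t_n+t_{n'}$ for all $n,n'\ge1$. Moreover, there is $v\in(0,1)$ such that*

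$$
\lim_{n\to\infty}\frac{t_n}{n}=\sup_{n\ge 1}\frac{t_n}{n}=\frac1v=\frac{d}{d\lambda}\beta_{V+\lambda}\Big|_{\lambda=0+},
$$

*where $\beta_V=-\lim_n n^{-1}\log Z_n$ is the annealed Lyapunov exponent.*

### Previous work

The linear bound, the existence of $v$ and the derivative formula are Theorems 1.1 and 1.2 of Kosygina and Mountford [KM]. They also point out that Theorem 1 fails for $d=1$ without the second condition in (H).

For $d\ge2$, their proof builds on Sznitman's quenched result [S]. It uses block percolation, lattice animals, an exploration of the empty clusters met by the walk, and an $h$-process estimate. For $d=1$ they give a separate and longer proof. It uses a renewal decomposition, exponential estimates on the tilted environment, and a coupling with a biased walk.

Independently, Ioffe and Velenik [IV] treated general self-attractive walks in $d\ge2$ by coarse-graining and renewal theory. For paths ending at $y$ they obtain a limiting velocity, a law of large numbers and a central limit theorem. We do not reprove those finer results. I know of no proof of the linear bound other than these two.

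### What is new

The contribution is the two proofs.

* Theorem 1 is reduced, in all dimensions at once, to an inequality for one deterministic box (Lemma 4). The inequality gives $E\tau_y\le K\,E|R|$, where $R$ is the range of the path and $K$ is an explicit series. The dimension matters only in checking that the series converges. No percolation, lattice animals, coarse-graining or renewal theorem is used.
* Theorem 2 is reduced to the inequality $t_{n+n'}\ge t_n+t_{n'}$, which appears to be new. It replaces the whole renewal analysis and also gives $t_n\le n/v$ for every $n$.

Apart from elementary facts, the only result quoted is the FKG inequality, and it is used only for Theorem 2.

Several ideas are borrowed. Lemma 3 is a standard range estimate; compare [Z, Lemma 3]. Playing the volume of an empty region against the length of a path across it is the idea behind [KM, Lemma 2.2]. The use of the harmonic series in Lemma 5 comes from [KM, Lemmas 4.4 and 4.5]. The Markov chain of edge crossings in Section 3 goes back to Harris [H] and Knight [K]. Everything we need from these sources is proved below.

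## 2. Proof of Theorem 1

It is convenient to charge the last site of a path too. Put

$$
\bar w(\gamma)=w(\gamma)\,e^{-V(\gamma_{|\gamma|})}.
$$

For $\gamma\in\Gamma_y$, the weight $w(\gamma)$ does not involve $V(y)$, so $\mathbb E\bar w(\gamma)=a\,\mathbb Ew(\gamma)$. Hence

$$
Q(\gamma,dV)=\frac{\bar w(\gamma)\,\mathbb P(dV)}{aZ_y}
$$

is a joint law of path and potential whose path marginal is $Q_y$. Write $E$ for its expectation, and $R$ for the set of all sites of $\gamma$.

### The range

**Lemma 3.** *There is $C_0<\infty$ such that $E|R|\le C_0|y|$ for all $y\ne0$.*

*Proof.* Charging each visited site only once gives $\mathbb E\bar w(\gamma)\le(2d)^{-|\gamma|}a^{|R|}$. The sum $\sum_{\gamma\in\Gamma_y}(2d)^{-|\gamma|}$ is a hitting probability, so it is at most $1$. A single shortest path gives $Z_y\ge(a/2d)^{|y|}$. By Jensen's inequality,

$$
a^{-E|R|}\le E\,a^{-|R|}\le\frac1{aZ_y}\le\frac1a\Big(\frac{2d}{a}\Big)^{|y|}.
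$$

Take logarithms. ∎

### One box

Fix $\kappa>0$ with $p:=\mathbb P(V(0)<\kappa)<1$. For $d=1$ we will later take $\kappa$ small. Call $z$ an *obstacle* if $V(z)\ge\kappa$. Let $B_r(x)=x+\{-r,\dots,r\}^d$, and let $\rho(x)$ be the least $r\ge0$ such that $B_r(x)$ contains an obstacle. It is finite $\mathbb P$-a.s., hence $Q$-a.s. The event $\{\rho(x)=r\}$ depends only on the potential in $B_r(x)$, and

$$
\varepsilon_r:=\mathbb P(\rho(x)=r)\quad\text{satisfies}\quad \varepsilon_r\le p^{(2r-1)^d}\ \text{ for } r\ge1. \tag{1}
$$

We need a lower and an upper bound on the weight of paths between two sites $u,u'$ of a box $B=B_r(x)$.

*Lower bound.* Call a path from $u$ to $u'$ *inner* if it stays in $B$ and visits $u'$ only at the end. If $u=u'$, this means the path of length zero. A shortest path is inner and has at most $2dr$ steps, so

$$
m_r:=\min_{u,u'\in B}\ \sum_{\eta:u\to u'\text{ inner}}\mathbb E\,\bar w(\eta)\ \ge\ a\Big(\frac a{2d}\Big)^{2dr}. \tag{2}
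$$

*Upper bound.* Let $G(u,u')=\sum_{\eta:u\to u'}w(\eta)$, summed over all paths in $\mathbb Z^d$. This is the expected number of visits to $u'$ by a walk from $u$ that is killed with probability $1-e^{-V(z)}$ at each visit to a site $z$.

Suppose that $B$ contains an obstacle. A simple random walk from $u'$ visits that obstacle before returning to $u'$ with probability at least $(2d)^{-2dr}$, by following a shortest path. For $d=1$ the probability is at least $1/(4r+1)$, by gambler's ruin. At the obstacle, the walk is killed with probability at least $1-e^{-\kappa}$. So each visit to $u'$ is the last with probability at least $1/g_r$, and

$$
G(u,u')\le g_r:=\frac1{1-e^{-\kappa}}\times\begin{cases}(2d)^{2dr},&d\ge2,\\ 4r+1,&d=1,\end{cases}\qquad\text{for all }u,u'\in B. \tag{3}
$$

**Lemma 4.** *For all $x\in\mathbb Z^d$ and $r\ge0$,*

$$
E\big[\ell(x);\ \rho(x)=r\big]\le\frac{g_r^2\,\varepsilon_r}{m_r}\;Q\big(R\cap B_r(x)\ne\emptyset\big).
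$$

*Proof.* Let $B=B_r(x)$. Cut each $\gamma\in\Gamma_y$ that meets $B$ at its first and last visits to $B$. This writes $\gamma=\gamma^-\eta\,\gamma^+$, where $\eta$ runs from some $u\in B$ to some $u'\in B$. Any of the three pieces may have length zero. We have

$$
\bar w(\gamma)=W\,\bar w(\eta),
$$

where $W$ is the product of $e^{-V(\gamma_i)}/2d$ over the times $i$ strictly before the first visit or strictly after the last. The factor $W$ is determined by $\gamma^\pm$ and the potential outside $B$. In particular, it is independent of the potential in $B$. The sums below run over all pairs $(\gamma^-,\gamma^+)$ that arise in this way.

All visits of $\gamma$ to $x$ belong to $\eta$. Splitting $\eta$ at such a visit shows that the sum over $\eta$ of $w(\eta)$ times the number of its visits to $x$ is at most $G(u,x)G(x,u')$. Using $\bar w\le w$, then (3) and independence, we get

$$
aZ_y\,E\big[\ell(x);\rho(x)=r\big]\le\sum_{\gamma^\pm}\mathbb E\big[W\,G(u,x)\,G(x,u');\ \rho(x)=r\big]\le g_r^2\,\varepsilon_r\sum_{\gamma^\pm}\mathbb EW.
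$$

Conversely, inserting any inner path from $u$ to $u'$ between $\gamma^-$ and $\gamma^+$ gives a path of $\Gamma_y$. Indeed, if $y\notin B$ then the inner path avoids $y$, and if $y\in B$ then $u'=y$. The new path has the same outer pieces $\gamma^\pm$, so no path is produced twice. The weight of an inner path depends only on the potential in $B$. By independence again,

$$
aZ_y\,Q(R\cap B\ne\emptyset)\ge m_r\sum_{\gamma^\pm}\mathbb EW.
$$

The two displays give the lemma. ∎

### Summing over boxes

Each site of $R$ lies in $(2r+1)^d$ boxes of radius $r$. Summing Lemma 4 over $x$ and $r$ therefore gives

$$
E\tau_y\le K\,E|R|,\qquad K:=\sum_{r\ge0}(2r+1)^d\,\frac{g_r^2\,\varepsilon_r}{m_r}. \tag{4}
$$

The constant $K$ does not depend on $y$. By Lemma 3, it remains to show that $K<\infty$.

By (1)–(3), the $r$-th term of $K$ is at most $C_1^{\,r}\,p^{(2r-1)^d}$ for $r\ge1$ and some constant $C_1$. This is summable when $d\ge2$, which **proves Theorem 1 for $d\ge2$.**

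For $d=1$ we need to improve (2). Put $p_0=\mathbb P(V(0)=0)<1$.

**Lemma 5.** *If $d=1$, there are $c>0$ and $\theta\in(p_0,1)$ such that $m_r\ge c\,\theta^{2r}$ for all $r\ge 0$.*

*Proof.* By (H), $q:=\mathbb E[e^{-V(0)};V(0)>0]$ is positive. For $n\ge1$, let $b_n>0$ be the sum of $\mathbb E\bar w(\eta)$ over paths from $0$ to $n$ whose intermediate sites lie in $\{1,\dots,n-1\}$.

For $1\le k<n$, consider the event that $V(1)=\dots=V(k-1)=0$ and $V(k)>0$. These events are disjoint. On the $k$-th event, keep only the paths that visit $k$ exactly once. By gambler's ruin, the part before $k$ contributes $a\,p_0^{k-1}/(2k)$. The part from $k$ onward is independent of it and contributes $(q/a)\,b_{n-k}$. Hence

$$
b_n\ge\sum_{k=1}^{n-1}\frac{q\,p_0^{k-1}}{2k}\,b_{n-k}. \tag{5}
$$

Choose $N\ge1$ and $\theta\in(p_0,1)$ such that

$$
\sum_{k=1}^N\frac{q\,p_0^{k-1}}{2k}\,\theta^{-k}\ge1.
$$

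If $p_0=0$, take $N=1$ and $\theta=q/2$. If $p_0>0$, the sum at $\theta=p_0$ exceeds $1$ for large $N$, because $\sum1/k=\infty$. We may then increase $\theta$ slightly.

Pick $c\in(0,a]$ with $b_n\ge c\,\theta^n$ for $1\le n\le N$. By (5) and induction, this bound holds for all $n$. By translation and reflection, $m_r\ge\min(a,b_1,\dots,b_{2r})\ge c\,\theta^{2r}$. ∎

The number $\theta$ does not depend on $\kappa$, and $p\downarrow p_0$ as $\kappa\downarrow0$. So we may choose $\kappa$ with $p<\theta$. The $r$-th term of $K$ is then $O\big(r^3(p/\theta)^{2r-1}\big)$, and $K<\infty$. **This proves Theorem 1 for $d=1$.** ∎

## 3. Proof of Theorem 2

We use the following classical result.

**FKG inequality** [FKG]. *Let $\mu$ be a probability measure on a finite product of finite totally ordered sets. Suppose that it satisfies the lattice condition*

$$
\mu(\xi\vee\zeta)\,\mu(\xi\wedge\zeta)\ge\mu(\xi)\,\mu(\zeta)\quad\text{for all }\xi,\zeta.
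$$

*Then $E_\mu[fg]\ge E_\mu f\;E_\mu g$ for all coordinatewise nondecreasing $f$ and $g$.*

For $f,g\ge0$, the inequality extends to measures on finitely supported sequences of nonnegative integers. To see this, enumerate the coordinates, and condition on the first $N$ being at most $N$ and the others being zero. This preserves the lattice condition. Then let $N\to\infty$ and use monotone convergence.

Let $\varphi(k)$ be the $k$-th moment of $e^{-V(0)}$, with $\varphi(0)=1$. It is positive, and $\log\varphi$ is convex by the Cauchy–Schwarz inequality. For a path in $\mathbb Z$,

$$
\mathbb E\,w(\gamma)=2^{-|\gamma|}\prod_x\varphi(\ell(x)). \tag{6}
$$

### Step 1. The crossing numbers satisfy the lattice condition

For $\gamma\in\Gamma_n$, let $\xi_x$ be the number of steps from $x$ to $x-1$, so that $\xi_n=0$. For $x<n$, the number of steps from $x$ to $x+1$ is $\xi_{x+1}+e_x$, where $e_x=\mathbf 1_{\{x\ge0\}}$. Thus

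$$
\ell(x)=\xi_x+\xi_{x+1}+e_x\qquad(x<n), \tag{7}
$$

and every local time is a nondecreasing function of $\xi=(\xi_x)_{x<n}$.

Generate a simple random walk from an independent sequence of fair coins at each site, and stop it on hitting $n$. Its last step from each visited site $x<n$ is to the right. So $\xi_x$ is the number of "left" coins at $x$ before the $(\xi_{x+1}+e_x)$-th "right" coin. Reading the sites in the order $n-1,n-2,\dots$, we see that $\xi$ has law $\prod_{x<n}\pi(\xi_{x+1}+e_x,\xi_x)$, where

$$
\pi(i,j)=\binom{i+j-1}{j}2^{-i-j}\quad(i\ge1),\qquad\pi(0,j)=\mathbf 1_{\{j=0\}}.
$$

By (6) and (7), the law of $\xi$ under $Q_n$ is

$$
\mu_n(\xi)=\frac1{Z_n}\prod_{x<n}h(\xi_{x+1}+e_x,\ \xi_x),\qquad h(i,j)=\pi(i,j)\,\varphi(i+j).
$$

We claim that $h(i,j)\,h(i',j')\ge h(i,j')\,h(i',j)$ whenever $i<i'$ and $j<j'$. If $i=0$, the right side vanishes. If $i\ge1$, the claim holds because

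$$
\frac{h(i,j+1)}{h(i,j)}=\frac{i+j}{2(j+1)}\cdot\frac{\varphi(i+j+1)}{\varphi(i+j)}
$$

is nondecreasing in $i$. So each factor of $\mu_n$ satisfies the lattice condition, and hence $\mu_n$ does.

### Step 2. Superadditivity

Cut a path of $\Gamma_{n+n'}$ at its first visit to $n$. This identifies $\Gamma_{n+n'}$ with the set of pairs $(\gamma,\gamma')$, where $\gamma\in\Gamma_n$ and $\gamma'$ is a path of $\Gamma_{n'}$ translated by $n$. Let $\ell,\ell'$ be their local times. By (6),

$$
\mathbb E\,w(\gamma\gamma')=D\cdot\mathbb E\,w(\gamma)\cdot\mathbb E\,w(\gamma'),\qquad D=\prod_x\frac{\varphi(\ell(x)+\ell'(x))}{\varphi(\ell(x))\,\varphi(\ell'(x))}.
$$

So $Q_{n+n'}$ is the product measure $Q_n\otimes Q_{n'}$ reweighted by $D$.

Since $\log\varphi$ is convex, $D$ is nondecreasing in each $\ell(x)$ and each $\ell'(x)$. The same is true of $T=|\gamma|+|\gamma'|$. By (7), both are nondecreasing functions of the crossing numbers of the two paths. Under the product measure these have law $\mu=\mu_n\otimes\mu_{n'}$, which satisfies the lattice condition by Step 1. The FKG inequality gives

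$$
t_{n+n'}=\frac{E_\mu[TD]}{E_\mu D}\ge E_\mu T=t_n+t_{n'}.
$$

By Fekete's lemma, $t_n/n$ converges to $\sup_n t_n/n=:1/v$. The supremum is finite by Theorem 1. It is at least $t_1$, and $t_1>1$ because the path $(0,-1,0,1)$ has positive annealed weight. Hence $v\in(0,1)$.

The monotonicity of $D$ and $\varphi(0)=1$ also give $D\ge1$. So $Z_{n+n'}\ge Z_nZ_{n'}$, and the limit defining $\beta_V$ exists and is finite.

### Step 3. The derivative

For $\lambda>0$, let $Z_n^\lambda$, $Q_n^\lambda$ and $t_n^\lambda$ refer to the potential $V+\lambda$, which also satisfies (H). Then

$$
\frac{Z_n}{Z_n^\lambda}=E_{Q_n^\lambda}\,e^{\lambda\tau_n}=\big(E_{Q_n}e^{-\lambda\tau_n}\big)^{-1}.
$$

Applying Jensen's inequality to each of the two expectations gives

$$
\lambda\,t_n^\lambda\le\log\frac{Z_n}{Z_n^\lambda}\le\lambda\,t_n. \tag{8}
$$

Divide by $\lambda n$ and let $n\to\infty$. By Step 2 applied to $V+\lambda$, we have $\lim_n t_n^\lambda/n\ge t_k^\lambda/k$ for every $k$. Therefore

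$$
\frac{t_k^\lambda}{k}\le\frac{\beta_{V+\lambda}-\beta_V}{\lambda}\le\frac1v\qquad\text{for all }k\ge1.
$$

As $\lambda\downarrow0$, monotone convergence gives

$$
t_k^\lambda=\frac{E_{Q_k}[\tau_ke^{-\lambda\tau_k}]}{E_{Q_k}[e^{-\lambda\tau_k}]}\longrightarrow t_k.
$$

Letting $\lambda\downarrow0$ and then $k\to\infty$ shows that the right derivative exists and equals $1/v$. ∎

**Remark.** The upper bound in (8) holds in every dimension. With Theorem 1 it gives $0\le\log(Z_y/Z_y^\lambda)\le C\lambda|y|$. So the right derivative at $\lambda=0$ of the annealed Lyapunov exponent is bounded uniformly over directions. This is Corollary 1.1 of [KM].
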